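\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\eps}{\epsilon}

\title{Beyond Master Routes for A Priori TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized $\frac52$ approximation for the metric a priori TSP with independent activations, running in time $n^{O(\log n)}$. The best previous ratio, due to Blauth, Neuwohner, Puhlmann, and Vygen, is just below $3.1$ and is achieved in polynomial time. Earlier constant-factor algorithms output master route solutions, which cannot give a guarantee below $2.541$ regardless of running time. We pass this barrier by letting the edges of the master route carry customers, who are assigned to edges using prices.

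The algorithm runs in polynomial time on metrics of negative type, including $\ell_1$ and Euclidean metrics of any dimension. It also runs in polynomial time on arbitrary metrics when the activation probabilities are bounded below by a constant.
\end{abstract}

\section{Introduction}

In the \emph{a priori traveling salesperson problem}, the input is a set $V$ of $n$ customers, a metric $d$ on $V$, and a probability $p_v$ for each $v\in V$. We must commit to a tour, that is, a cyclic order of $V$. Each customer $v$ then becomes active independently with probability $p_v$, and the salesperson visits the active customers in the chosen order. The \emph{cost} of the tour is the expected distance traveled, and $\OPT$ is the minimum cost. The problem goes back to Jaillet \cite{Jai88}; see also \cite{BJO90}. Metric TSP is the case $p\equiv1$.

Constant-factor approximations were found in 2008 by Garg, Gupta, Leonardi, and Sankowski \cite{GGLS08} and by Shmoys and Talwar \cite{ST08}. The latter obtained a randomized $4$ approximation and a deterministic $8$ approximation. These ratios were lowered to $3.5$ \cite{vES18} and $6.5$ \cite{vZ11}. Blauth, Neuwohner, Puhlmann, and Vygen \cite{BNPV23} then brought them below $3.1$ and $5.9$. To our knowledge no better ratio is known, even in quasi-polynomial time.

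These results all use \emph{master route solutions}. One picks a set $S$ of masters and pays for a tour through $S$. Each active customer is then charged for a round trip to its nearest master. Blauth et al.\ also showed where this approach must stop. The sampling algorithm of \cite{ST08} cannot beat $2.655$, whatever function of $p_v$ is used as the sampling probability and even with an optimal tour on $S$. Moreover, there are instances with a depot on which the best master route solution costs more than $2.541\cdot\OPT$. This leaves the question of whether an algorithm can make use of any richer class of solutions.

We show that it can, and obtain a ratio below both barriers.

\begin{theorem}\label{thm:main}
There is a randomized algorithm for a priori TSP that runs in time $n^{O(\log n)}$ and produces a tour of expected cost at most $\frac52\cdot\OPT$.
\end{theorem}

Running times omit a factor polynomial in the input length. Only one step of the algorithm, an enumeration, takes superpolynomial time. In two broad settings a polynomial enumeration suffices. Recall that a metric has \emph{negative type} if $d(u,v)=\|\phi(u)-\phi(v)\|_2^2$ for some map $\phi$ into Euclidean space. All $\ell_1$ metrics and all Euclidean metrics, in any dimension, have negative type (see \cite{DL97}).

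\begin{theorem}\label{thm:poly}
The guarantee of Theorem~\ref{thm:main} can be achieved in polynomial time if $d$ has negative type, or if all probabilities $p_v$ are at least a fixed constant $p_0>0$.
\end{theorem}

The constants in the exponents are large. We do not know whether the ratio $\frac52$ can be achieved in polynomial time on all instances.

\subsection{Other Related Work}

When the active set may have an arbitrary distribution, Schalekamp and Shmoys \cite{SS08} gave a randomized $O(\log n)$ approximation that does not look at the distribution. Gorodezky, Kleinberg, Shmoys, and Spencer \cite{GKSS10} proved logarithmic lower bounds in the universal and black-box models. For metric TSP itself, the ratio $\frac32$ of Christofides and Serdyukov \cite{Chr76,Ser78} was first improved by Karlin, Klein, and Oveis Gharan \cite{KKO21}. The book of Traub and Vygen \cite{TV25} treats both TSP and its a priori version.

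\subsection{Overview}

Like \cite{ST08}, we start with a random set $S$ of masters. The Christofides--Serdyukov algorithm would now buy a spanning tree on $S$ and a matching on its odd vertices. We change the tree. An edge between masters $s$ and $t$ may carry a \emph{load}: a list of customers who, if active, are visited on the way from $s$ to $t$. Only customers carried by no edge pay for a round trip.

Cutting the optimal tour at the masters gives a tree that carries everyone. Finding such a tree is a covering problem, so we put a price on each customer. For fixed prices, each pair of masters chooses its load separately, and the best tree is a minimum spanning tree. By adjusting the prices and then rounding, we do about as well as a tree that has the length of the optimal one and leaves only a $\frac1e$ fraction of the round trips to be paid. Choosing one load is a quadratic problem, which we solve approximately with the exhaustive sampling method of Arora, Karger, and Karpinski \cite{AKK99}.

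It remains to compare the tree, the matching, and the remaining round trips with $\OPT$. We do not charge these pair by pair. Following \cite{BNPV23}, we group together all pairs of customers at the same offset in the optimal tour. The totals of these groups satisfy triangle inequalities, and a short combination of them gives the bound $\frac52$.

\section{Preliminaries}

\subsection{Notation}

\paragraph{Vectors.} For $\nu\in\R_{\ge0}^V$ and a function $r$ on $V$, let $\nu(r)=\sum_v\nu(v)r(v)$ and $\nu(V)=\sum_v\nu(v)$. We write $a^+=\max(a,0)$. Distinct points may be at distance zero.

\paragraph{Constants.} Set $\sigma=\frac25$ and $\eps=10^{-6}$. Let $X$ and $Y$ be independent exponential random variables of rate $\sigma$. Fix an integer $K\ge2/\eps$ large enough that
\begin{equation}\label{eq:K}
30\cdot\E\big[(X+1)\cdot\mathbf 1[X+Y>K]\big]\le\eps .
\end{equation}

\paragraph{Masses.} Customers with $p_v=0$ can be placed anywhere, so we discard them. For every other customer choose a rational \emph{mass} $\mu(v)>0$ with
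\[
(1-\eps/n)\,p_v\le 1-e^{-\mu(v)}\le p_v ,
\]
and let $M=\mu(V)$. Replacing $p_v$ by $1-e^{-\mu(v)}$ amounts to deactivating each active customer with probability at most $\eps/n$. Given the active set, nothing changes with probability at least $1-\eps$, and otherwise the walk can only get shorter. So the cost of every tour is multiplied by a factor in $[1-\eps,1]$. From now on $p_v=1-e^{-\mu(v)}$, and $\OPT$ and the optimal tour $T^*$ refer to this instance.

\paragraph{Precision.} We describe the algorithm with exact exponentials. If some distance is positive, then $\OPT$ is at least inverse exponential in the input length. Our final bound has slack $10^{-4}\cdot\OPT$, so polynomially many bits of precision are enough.

\subsection{Loads and Plans}

A customer $v$ is active with the same probability that a Poisson variable of mean $\mu(v)$ is positive. This lets us split a customer among several places in a tour. Splitting customers into copies is also used in the analysis of \cite{BNPV23}.

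\begin{definition}[Slots, Loads, and Plans]
A \textbf{slot} is a vector $\nu\in\R_{\ge0}^V$. To realize it, create independently for each $v$ a Poisson number of copies of $v$ with mean $\nu(v)$, and list all copies in uniformly random order. Different slots are realized independently.

A \textbf{load} $L$ is a finite sequence of slots. Their sum is denoted by $\nu_L$, and $\nu_L(V)$ is the \textbf{mass} of $L$. The load is \textbf{admissible} if $\nu_L\le\mu$. For points $s$ and $t$, let $\len(s,L,t)$ be the expected length of the walk that starts at $s$, follows the realization of $L$, and ends at $t$.

A \textbf{plan} is a cyclic sequence of slots and fixed points. Its \textbf{length} is the expected length of the closed walk obtained by realizing its slots.
\end{definition}

\begin{lemma}\label{lem:plan}
Given a plan whose slots sum to at least $\mu$, we can sample in polynomial time a tour whose expected cost is at most the length of the plan.
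\end{lemma}

\begin{proof}
Decrease the slots $\nu_1,\nu_2,\dots$ until they sum to exactly $\mu$. This deletes random copies from the realization, so it does not increase the length.

The plan can now be realized as follows. For each $v$, draw a Poisson variable $N_v$ of mean $\mu(v)$ and an infinite sequence of independent labels $(i,U)$. Here $i$ is chosen with probability $\nu_i(v)/\mu(v)$, and $U$ is uniform in $[0,1]$. Each of the first $N_v$ labels creates a copy of $v$ in slot $i$, and each slot is sorted by $U$.

Let $T$ order the customers lexicographically by their first labels. The set $A=\{v:N_v\ge1\}$ is independent of $T$ and is distributed as the active set. The restriction of $T$ to $A$ is a subsequence of the realization, so the triangle inequality finishes the proof.
\end{proof}

We lay out a sequence of slots on an interval, or on a circle if the sequence is cyclic. A slot $\nu$ occupies a segment of length $\nu(V)$. A realization is then a Poisson process of rate $1$, in which each point of that segment is independently marked with a customer drawn from $\nu/\nu(V)$. For positions $x$ and $y$, an expression such as $d(x,y)$ denotes the expectation over independent marks. A tour is the special case with one slot per customer. We use the following standard consequence of the Mecke formula (see \cite{LP17}).

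\begin{fact}\label{fact:poisson}
For a Poisson process of rate $\lambda$ on an interval, the expected sum of a nonnegative function $\psi(x,y)$ over consecutive points $x<y$ is $\iint_{x<y}\lambda^2e^{-\lambda(y-x)}\psi(x,y)\,dx\,dy$. On a circle of length $M$, the expected sum over distinct consecutive points is $\int_0^M\!\int_0^M\lambda^2e^{-\lambda k}\psi(x,x+k)\,dk\,dx$.
\end{fact}

\subsection{Choosing a Root}

Let $\OPT_o$ be the cost of $T^*$ when the customer $o$ is made always active.

\begin{lemma}\label{lem:root}
If $o$ is drawn from the distribution $\mu/M$, then $\E[\OPT_o]\le(1+2/M)\cdot\OPT$.
\end{lemma}

\begin{proof}
Let $C(\lambda)$ be the cost of $T^*$ under the probabilities $1-e^{-\lambda\mu(v)}$. Cost is multilinear in the probabilities, so differentiating gives $C'(1)=\sum_o\mu(o)(\OPT_o-\OPT)$. By Fact~\ref{fact:poisson}, the function $C(\lambda)/\lambda^2$ is nonincreasing. Hence $C'(1)\le2C(1)=2\cdot\OPT$.
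\end{proof}

\section{Overview of the Method}

This section describes the algorithm and derives both theorems from three lemmas, which are proved in Sections~\ref{sec:pricing}, \ref{sec:analysis}, and~\ref{sec:small}.

\subsection{Loaded Trees}

Fix a set $S$ of at most $n+2$ points, the masters. Define
\[
\pi_v=2\mu(v)\,d(v,S)\qquad\text{and}\qquad\Pi=\sum_{v\in V}\pi_v .
\]
The penalty $\pi_v$ pays for serving all of $v$ by round trips from its nearest master.

\begin{definition}[Loaded Tree]
A \textbf{loaded edge} is a triple $e=(s,L,t)$ with $s,t\in S$ and $L$ admissible. Its length is $\len(e)=\len(s,L,t)$, and it carries the fraction $y_{e,v}=\nu_L(v)/\mu(v)\in[0,1]$ of customer $v$. A \textbf{loaded tree} $\tau$ is a set of loaded edges that forms a spanning tree on $S$ when directions are ignored. We put
\[
\len(\tau)=\sum_{e\in\tau}\len(e),\qquad
\ell_v(\tau)=\sum_{e\in\tau}y_{e,v},\qquad
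R(\tau)=\sum_{(s,L,t)\in\tau}\ \sum_{v\in V}\nu_L(v)\,d(s,v).
\]
The tree is \textbf{light} if each of its loads has mass at most $K$.
\end{definition}

The quantity $R(\tau)$ only appears in error terms. For a loaded tree we pay its length plus the penalties $\sum_v\pi_v(1-\ell_v(\tau))^+$. We compete against the larger quantity
\[
f(\tau)=\len(\tau)+\sum_{v\in V}\pi_v\,e^{-\ell_v(\tau)} .
\]

\begin{lemma}\label{lem:tree}
Given $S$, we can compute in time $n^{O(\log n)}$ a loaded tree $\tau$ such that, for every light loaded tree $\tau^*$,
\[
\len(\tau)+\sum_{v\in V}\pi_v\,(1-\ell_v(\tau))^+\ \le\ f(\tau^*)+\eps R(\tau^*)+2\eps\Pi .
\]
The running time is polynomial under either hypothesis of Theorem~\ref{thm:poly}.
\end{lemma}

\subsection{The Algorithm}

\begin{algorithm}[h]
\caption{Algorithm for a priori TSP when $M>K$}\label{alg}
\begin{algorithmic}[1]
\State Draw a customer $o$ from $\mu/M$, and create two new points $o^-$ and $o^+$ at its location.
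\State Put $o^-$ and $o^+$ in $S$. Add each $v\in V$ to $S$ independently with probability $1-e^{-\sigma\mu(v)}$.
\State Compute a loaded tree $\tau$ on $S$ using Lemma~\ref{lem:tree}.
\State Compute a minimum cost perfect matching $J$ on the odd-degree vertices of $\tau$.
\State Form a plan from an Euler tour of $\tau\uplus J$. The masters are fixed points, and each load is inserted between the ends of its edge, reversed if the edge is traversed backwards.
\State For each $v\in V$, replace one occurrence of its nearest master $s$ by $s,\nu,s$. Here the slot $\nu$ has mass $\mu(v)(1-\ell_v(\tau))^+$ on $v$ and none elsewhere.
\State Return a tour sampled from the plan using Lemma~\ref{lem:plan}.
\end{algorithmic}
\end{algorithm}

Write $d(J)$ for the cost of the matching. The next lemma provides the tree $\tau^*$ to compete against.

\begin{lemma}\label{lem:benchmark}
Fix $o$. For each outcome of $S$ there is a light loaded tree $\tau^*$ such that
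\[
\E_S\big[f(\tau^*)+\eps R(\tau^*)+2\eps\Pi+d(J)\big]\le2.4994\cdot\OPT_o .
\]
\end{lemma}

When the total mass is small, adding a root is too expensive, and we use a separate argument.

\begin{lemma}\label{lem:small}
If $M\le K$, a tour of expected cost at most $2\cdot\OPT$ can be sampled in time $n^{O(\log n)}$. The running time is polynomial under either hypothesis of Theorem~\ref{thm:poly}.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:poly}]
If $M\le K$, use Lemma~\ref{lem:small}. Otherwise run Algorithm~\ref{alg}. After Step~5 the plan has length $\len(\tau)+d(J)$. A slot is nonempty with probability at most its mass, so Step~6 adds at most $\pi_v(1-\ell_v(\tau))^+$ for customer $v$. The slots now sum to at least $\mu$. By Lemmas~\ref{lem:plan}, \ref{lem:tree}, \ref{lem:benchmark}, and~\ref{lem:root}, the expected cost of the output is at most
\[
2.4994\cdot\E[\OPT_o]\le2.4994\,(1+\eps)\cdot\OPT .
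\]
Returning to the original probabilities loses a factor $1/(1-\eps)$, and $2.4994\cdot\frac{1+\eps}{1-\eps}<2.4995$.
\end{proof}

\section{Pricing and Rounding Lemmas}\label{sec:pricing}

We prove Lemma~\ref{lem:tree} in three steps. We first find a good load for one edge at given prices, then a good distribution over loaded trees, and finally a single tree.

\subsection{Pricing a Single Edge}

\begin{lemma}\label{lem:oracle}
Given points $s,t$ and prices $z\in\R_{\ge0}^V$, we can compute in time $n^{O(\log n)}$ an admissible load $L$ such that
\[
\len(s,L,t)-\nu_L(z)\ \le\ \len(s,L^*,t)-\nu_{L^*}(z)+\eps\sum_{v\in V}\nu_{L^*}(v)\,d(s,v)
\]
for every admissible load $L^*$ of mass at most $K$. The running time is polynomial under either hypothesis of Theorem~\ref{thm:poly}.
\end{lemma}

Under the hypothesis $p\ge p_0$, we claim Lemma~\ref{lem:oracle} only for loads $L^*$ that are lists of whole customers, each in its own slot with its full mass. Lemma~\ref{lem:tree} is then to be read for trees $\tau^*$ with such loads. The trees we construct for Lemma~\ref{lem:benchmark} have this form.

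\begin{proof}
If $p\ge p_0$, then all masses are at least $p_0/2$. A list of whole customers of mass at most $K$ has at most $2K/p_0$ entries, and we try all such lists. We now treat the other two cases.

Define
\[
r(u)=d(s,u)\qquad\text{and}\qquad g(u,v)=r(u)+r(v)-d(u,v).
\]
The triangle inequality gives $0\le g(u,v)\le2r(u)$. Add a dummy customer at the location of $s$, with price zero and unlimited mass, and call the enlarged customer set $V'$. Putting dummy mass at the start of $L^*$ changes none of the quantities in the lemma, so we may assume that $L^*$ has mass exactly $K$. Removing dummy mass from our final load can only shorten it.

\paragraph{A formula for the length.} A walk $s,u_1,\dots,u_m,u_{m+1}=t$ has length
\[
d(s,t)+\sum_{i=1}^m\big(2r(u_i)-g(u_i,u_{i+1})\big).
\]
Lay out a load $L$ of mass $K$ on $[0,K]$. A point at $x$ is the last one with probability $e^{-(K-x)}$. Together with Fact~\ref{fact:poisson}, this gives
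\begin{equation}\label{eq:len}
\len(s,L,t)=d(s,t)+\int_0^K\Big(2r(x)-e^{-(K-x)}g(x,t)-\int_x^Ke^{-(y-x)}g(x,y)\,dy\Big)dx .
\end{equation}
In particular, lengths of loads can be computed efficiently.

\paragraph{Discretization.} Let $h$ be a constant integer for which $w=K/h$ satisfies $2w(K+2)\le\eps/4$. Cut $[0,K]$ into $h$ pieces of length $w$, and let $\nu_i\in\R_{\ge0}^{V'}$ be the mass vector of piece $i$. Write $\nu=\sum_i\nu_i$ and $g(v,\nu_j)=\sum_u\nu_j(u)g(v,u)$. Consider
\begin{equation}\label{eq:Q}
Q=d(s,t)+\sum_{i=1}^h\sum_{v\in V'}\nu_i(v)\Big(2r(v)-e^{-(h-i)w}g(v,t)-\sum_{j>i}e^{-(j-i)w}g(v,\nu_j)\Big).
\end{equation}
To pass from \eqref{eq:len} to \eqref{eq:Q}, we change each exponential by at most $w$ and drop the pairs $x,y$ lying in the same piece. The integrand at $x$ therefore changes by at most $2r(x)(w+Kw+w)$. Hence
\begin{equation}\label{eq:disc}
|\len(s,L,t)-Q|\le\tfrac\eps4\,\nu(r).
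\end{equation}

\paragraph{Guessing the quadratic part.} Let $\theta=\eps/(8K)$, and let $q$ be an integer specified below. A \emph{guess} consists of points $u_{j,1},\dots,u_{j,q}\in V'$ for each $j\le h$. It defines
\[
G_j(v)=\frac wq\sum_{m=1}^qg(v,u_{j,m}).
\]
We say that $(\nu_1,\dots,\nu_h)$ \emph{fits} the guess if
\begin{equation}\label{eq:fit}
|g(v,\nu_j)-G_j(v)|\le\theta\big(w\,r(v)+\nu_j(r)\big)\qquad\text{for all }v\in V'\text{ and }j\le h .
\end{equation}
These are linear constraints on $(\nu_1,\dots,\nu_h)$.

The pieces $\nu_1^*,\dots,\nu_h^*$ of $L^*$ fit some guess. To see this, fix $j$ and draw the points $u_{j,m}$ independently from $\nu_j^*/w$.
\begin{itemize}
\item For a general metric, take $q=\lceil2\theta^{-2}\ln(4n)\rceil$. Condition \eqref{eq:fit} is trivial if $r(v)=0$. For each of the at most $n$ other points $v$, the values $g(v,u_{j,m})$ lie in $[0,2r(v)]$. By Hoeffding's inequality, the left side of \eqref{eq:fit} exceeds $\theta wr(v)$ with probability at most $2e^{-q\theta^2/2}\le\frac1{2n}$. So some draw works for all $v$.
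\item For a metric of negative type, take $q=\lceil\theta^{-2}\rceil$. Translate $\phi$ so that $\phi(s)=0$. Then $r(v)=\|\phi(v)\|^2$ and $g(v,u)=2\langle\phi(v),\phi(u)\rangle$. The expected squared distance between the sample mean of $\phi$ and its true mean is at most $\nu_j^*(r)/(wq)$. For a draw meeting this bound, the Cauchy--Schwarz inequality shows that the left side of \eqref{eq:fit} is at most
\[
2\sqrt{w\,r(v)\,\nu_j^*(r)/q}\ \le\ \theta\big(w\,r(v)+\nu_j^*(r)\big)
\]
for all $v$. The algorithm does not need to know $\phi$.
\end{itemize}

\paragraph{The linear programs.} Let $Q_G$ be the expression \eqref{eq:Q} with $G_j(v)$ in place of $g(v,\nu_j)$. It is an affine function of the pieces. If the pieces fit the guess, then
\[
|Q-Q_G|\le\theta\sum_{i,j}\big(w\,\nu_i(r)+w\,\nu_j(r)\big)=2\theta K\,\nu(r)=\tfrac\eps4\,\nu(r).
\]
With \eqref{eq:disc}, this yields
\begin{equation}\label{eq:lin}
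|\len(s,L,t)-Q_G|\le\tfrac\eps2\,\nu(r).
\end{equation}
For each of the $(n+1)^{hq}$ guesses, solve
\begin{equation}\label{eq:lp}
\begin{aligned}
\min\quad&Q_G+\tfrac\eps2\,\nu(r)-\nu(z)\\
\text{s.t.}\quad&(\nu_1,\dots,\nu_h)\text{ fits the guess},\\
&\nu_j\ge0\ \text{ and }\ \nu_j(V')=w&&\forall\,j\le h,\\
&\nu(v)\le\mu(v)&&\forall\,v\in V.
\end{aligned}
\end{equation}
Let $L$ be the load whose slots are the vectors $\nu_1,\dots,\nu_h$ of the best solution found. By \eqref{eq:lin}, its objective value is at least $\len(s,L,t)-\nu_L(z)$. The pieces of $L^*$ are feasible for some guess. By \eqref{eq:lin} again, their objective value is at most $\len(s,L^*,t)+\eps\,\nu_{L^*}(r)-\nu_{L^*}(z)$.
\end{proof}

\subsection{Adjusting the Prices}

Extend $\len$ and $\ell_v$ linearly to convex combinations $x$ of loaded trees. Then
\[
f(x)=\len(x)+\sum_v\pi_ve^{-\ell_v(x)}
\]
is convex. The same exponential form is used for coverage valuations by Dughmi, Roughgarden, and Yan \cite{DRY11}. We minimize $f$ by the method of Frank and Wolfe \cite{FW56}, in which the gradient supplies the prices.

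\begin{lemma}\label{lem:fw}
With polynomially many calls to Lemma~\ref{lem:oracle}, we can find a convex combination $x$ of polynomially many loaded trees such that $f(x)\le f(\tau^*)+\eps R(\tau^*)+2\eps\Pi$ for every light loaded tree $\tau^*$.
\end{lemma}

\begin{proof}
Let $N=n+1$ and $\eta=\eps/N^2$. A loaded tree has at most $N$ edges, so $0\le\ell_v\le N$ throughout. Start with a minimum spanning tree $x_0$ on $S$ with empty loads. Since $\len(s,L,t)\ge d(s,t)$, we have $f(x_0)\le f(\tau^*)+\Pi$.

Given $x_i$, set $z(v)=\pi_ve^{-\ell_v(x_i)}/\mu(v)$. Up to an additive constant, the linearization of $f$ at $x_i$ is
\[
W(\tau)=\sum_{(s,L,t)\in\tau}\big(\len(s,L,t)-\nu_L(z)\big).
\]
Apply Lemma~\ref{lem:oracle} to every ordered pair of masters. Among the resulting loaded edges, compute a spanning tree $\tau_i$ minimizing $W$. One candidate uses the same ordered pairs as $\tau^*$, so $W(\tau_i)\le W(\tau^*)+\eps R(\tau^*)$. Convexity gives $W(\tau^*)-W(x_i)\le f(\tau^*)-f(x_i)$.

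Let $x_{i+1}=(1-\eta)x_i+\eta\tau_i$. The second derivative of $e^{-\ell}$ is at most $1$ for $\ell\ge0$. Therefore
\begin{align*}
f(x_{i+1})&\le f(x_i)+\eta\big(W(\tau_i)-W(x_i)\big)+\tfrac12\eta^2N^2\Pi\\
&\le f(x_i)+\eta\big(f(\tau^*)-f(x_i)+\eps R(\tau^*)+\eps\Pi\big).
\end{align*}
By induction, $f(x_i)-f(\tau^*)\le(1-\eta)^i\Pi+\eps R(\tau^*)+\eps\Pi$. Stop at $i=\lceil\eta^{-1}\ln(1/\eps)\rceil$.
\end{proof}

\subsection{Rounding to One Tree}

We use the merging procedure of swap rounding \cite{CVZ10}, choosing each swap greedily as in pipage rounding \cite{AS04}.

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Take $x$ from Lemma~\ref{lem:fw}. Its loaded edges form a multigraph on $S$. Let $x_e$ be the total weight of the trees containing $e$, and define
\[
F(x)=\sum_ex_e\len(e)+\sum_v\pi_v\prod_e(1-x_ey_{e,v}).
\]
Each factor lies between $0$ and $e^{-x_ey_{e,v}}$, so $F(x)\le f(x)$. If we increase one coordinate and decrease another by the same amount, $F$ changes as a quadratic polynomial with nonpositive leading coefficient. Thus $F$ is concave in every such direction.

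Suppose that the combination contains two different trees $\tau_1$ and $\tau_2$. By the symmetric exchange property of spanning trees, there are $e\in\tau_1\setminus\tau_2$ and $e'\in\tau_2\setminus\tau_1$ such that $\tau_1-e+e'$ and $\tau_2-e'+e$ are both spanning trees. Making the first exchange and making the second move $x$ in opposite directions along a line of the kind just described. So one of them does not increase $F$, and we make that one. After at most $|S|$ exchanges the two trees coincide and can be merged.

Repeating this leaves a single loaded tree $\tau$ with $F(\tau)\le f(x)$. The lemma follows because $\prod_{e\in\tau}(1-y_{e,v})\ge(1-\ell_v(\tau))^+$.
\end{proof}

\section{Analysis}\label{sec:analysis}

In this section we prove Lemma~\ref{lem:benchmark}. Fix the root $o$.

\paragraph{Distances along the optimal tour.} Lay out $T^*$ on $[0,M]$, starting with $o$, so that customer $v$ occupies a segment of length $\mu(v)$. Assign every position outside $[0,M]$ to the location of $o$. For $k\ge0$ let
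\[
c(k)=\int_\R d(x,x+k)\,dx .
\]
The triangle inequality implies
\begin{equation}\label{eq:tri}
c(k+l)\le c(k)+c(l)\qquad\text{and}\qquad c(k)\le c(l)+c(k+l).
\end{equation}
Let $\Phi(\lambda)$ be the expected length of the walk through a Poisson process of rate $\lambda$ on $\R$. By Fact~\ref{fact:poisson},
\begin{equation}\label{eq:Phi}
\Phi(\lambda)=\int_0^\infty\lambda^2e^{-\lambda k}c(k)\,dk,\qquad\text{and in particular}\qquad\Phi(1)=\OPT_o .
\end{equation}
For $k\le1$, averaging the second inequality of \eqref{eq:tri} over $l\in[0,1]$ gives $c(k)\le2\int_0^2c(l)\,dl\le2e^2\Phi(1)$. The first inequality then yields the rough bound
\begin{equation}\label{eq:rough}
c(k)\le15(k+1)\,\Phi(1)\qquad\text{for all }k\ge0 .
\end{equation}

\paragraph{Construction of $\tau^*$.} We may generate $S$ from a Poisson process of rate $\sigma$ on $\R$, the \emph{master process}: a customer is a master if its segment contains a point. Every point of this process lies at the location of some member of $S$.

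List the masters in the order of $T^*$, with $o^-$ first and $o^+$ last. A \emph{gap} is the list of customers strictly between two consecutive masters. It is \emph{long} if its mass exceeds $K$. Let $\tau^*$ be the path from $o^-$ to $o^+$ through the masters in this order. Each edge is loaded with the customers of its gap, each in its own slot with its full mass, except that a long gap gets the empty load. Then $\tau^*$ is light. If $\Pi_{\mathrm{long}}$ is the total penalty of the customers in long gaps, we have
\begin{equation}\label{eq:fstar}
f(\tau^*)\le\len(\tau^*)+\tfrac1e\,\Pi+\Pi_{\mathrm{long}} .
\end{equation}

\begin{lemma}\label{lem:terms}
We have $\E[\len(\tau^*)]\le\Phi(1+\sigma)$ and $\E[d(J)]\le\frac12\Phi(\sigma)$. Moreover,
\[
\E\big[\Pi_{\mathrm{long}}+\eps R(\tau^*)+2\eps\Pi\big]\le264\,\eps\,\Phi(1).
\]
\end{lemma}

\begin{proof}
A realization of $\tau^*$ is a shortcut of the walk through the masters and the active customers. These are generated by independent Poisson processes of rates $\sigma$ and $1$, whose union has rate $1+\sigma$. This gives the first bound.

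The cycle through $S$ in the order above has expected length $\Phi(\sigma)$. Shortcutting it to the odd-degree vertices of $\tau$ gives a union of two perfect matchings on them. This gives the second bound.

Now take a position $x$ in a gap. Let $x-X$ and $x+Y$ be the neighboring points of the master process. The gap has mass at most $X+Y$, and $x-X$ lies at the master that precedes it. For each fixed $x\in\R$, the variables $X$ and $Y$ are independent exponentials of rate $\sigma$. Integrating over $x$ and using \eqref{eq:rough} and \eqref{eq:K}, we get
\begin{gather*}
\E[R(\tau^*)]\le\E[c(X)]\le53\,\Phi(1),\qquad
\E[\Pi]\le2\,\E[c(X)]\le105\,\Phi(1),\\
\E[\Pi_{\mathrm{long}}]\le2\,\E\big[c(X)\cdot\mathbf 1[X+Y>K]\big]\le\eps\,\Phi(1).
\end{gather*}
Adding these bounds proves the last claim.
\end{proof}

We express the main terms using one sequence. Let $\Gamma_j$ be a sum of $j$ independent exponentials of rate $2$, and put
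\[
a_j=\E[c(\Gamma_j)].
\]
By \eqref{eq:tri}, we have $a_{i+j}\le a_i+a_j$. An exponential of rate $\lambda\le2$ is distributed as $\Gamma_j$, where $j$ is geometric with success probability $\lambda/2$. So \eqref{eq:Phi} becomes
\begin{equation}\label{eq:series}
\Phi(\lambda)=\frac{\lambda^2}2\sum_{j\ge1}\Big(1-\frac\lambda2\Big)^{j-1}a_j .
\end{equation}

When bounding the penalties, we may send a customer to any master. We use this freedom to move some weight from $a_1$ to $a_2$.

\begin{lemma}\label{lem:penalty}
We have $\displaystyle\E[\Pi]\le0.8\sum_{j\ge1}0.6^{\,j-1}a_j+0.18\,(a_2-a_1)$.
\end{lemma}

\begin{proof}
Generate the master process from a Poisson process of rate $1$ by keeping each point independently with probability $0.4$. Fix $x\in\R$, and number the points $x_1,x_2,\dots$ of the rate $1$ process by increasing $|x_j-x|$. Then $x_j$ is distributed as $x\pm\Gamma_j$ with a uniformly random sign. Hence $\int_\R\E[d(x,x_j)]\,dx=a_j$.

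Choose a random index $I$ as follows. It is the index of the first kept point, except that if both $x_1$ and $x_2$ are kept, we set $I=2$ with probability $\frac9{16}$. The index $I$ is independent of the positions. Its distribution is obtained from the geometric distribution $0.4\cdot0.6^{\,j-1}$ by moving probability $0.16\cdot\frac9{16}=0.09$ from $1$ to $2$. Since $x_I$ lies at a master,
\[
\E[\Pi]\le2\int_\R\E[d(x,x_I)]\,dx=2\sum_{j\ge1}\Pr[I=j]\,a_j .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:numbers}
We have $\Phi(1+\sigma)+\frac12\Phi(\sigma)+\frac1e\E[\Pi]\le2.4991\cdot\Phi(1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:series}, Lemma~\ref{lem:penalty}, and $\frac1e<0.368$, the left side minus $\frac52\Phi(1)$ is at most
\begin{equation}\label{eq:excess}
\sum_{j\ge1}b_ja_j+0.06624\,(a_2-a_1),
\end{equation}
where
\[
b_j=0.98\cdot0.3^{\,j-1}+0.04\cdot0.8^{\,j-1}+0.2944\cdot0.6^{\,j-1}-1.25\cdot0.5^{\,j-1}.
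\]
Direct evaluation gives the following upper bounds.
\begin{center}
\begin{tabular}{c|cccccc}
\toprule
$j$&1&2&3&4&5&6\\
$b_j\le$&$0.0644$&$-0.1223$&$-0.0927$&$-0.0457$&$-0.0156$&$0$\\
\midrule
$j$&7&8&9&10&11&\\
$b_j\le$&$0.0055$&$0.0071$&$0.0069$&$0.0060$&$0.0049$&\\
\bottomrule
\end{tabular}
\end{center}
For $j\ge12$ we have $b_j>0$, as the second term of $b_j$ already outweighs the last. The identity $\sum_{j\ge12}j\,t^{j-1}=t^{11}\big(\frac{12}{1-t}+\frac t{(1-t)^2}\big)$ gives
\[
\sum_{j\ge12}j\,b_j\le0.0001+0.2749+0.0361-0.0158<0.296 .
\]

We charge the terms with $j\ge7$ to $a_2,\dots,a_5$. By subadditivity,
\[
a_7\le a_3+a_4,\quad a_8\le2a_4,\quad a_9\le a_4+a_5,\quad a_{10}\le a_2+2a_4,\quad a_{11}\le2a_3+a_5 .
\]
For $j\ge12$ we use
\begin{equation}\label{eq:tail}
a_j\le\tfrac j6\,a_2+\tfrac{2j}9\,a_3 .
\end{equation}
Indeed, every representation $j=2m+3m'$ in nonnegative integers gives $a_j\le ma_2+m'a_3$. There is one with $m'\le1$ and one with $m'\ge(j-4)/3$. Since $1\le2j/9\le(j-4)/3$, inequality \eqref{eq:tail} is a convex combination of these two.

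After these substitutions, the coefficients in \eqref{eq:excess} are at most
\begin{align*}
a_1:&\quad0.0644-0.06624=-0.00184,\\
a_2:&\quad{-0.1223}+0.06624+0.0060+\tfrac16\cdot0.296<0,\\
a_3:&\quad{-0.0927}+0.0055+2\cdot0.0049+\tfrac29\cdot0.296<0,\\
a_4:&\quad{-0.0457}+0.0055+2\cdot0.0071+0.0069+2\cdot0.0060<0,\\
a_5:&\quad{-0.0156}+0.0069+0.0049<0 .
\end{align*}
So \eqref{eq:excess} is at most $-0.00184\,a_1$. Finally, $\Phi(1)=\sum_j2^{-j}a_j\le\sum_jj2^{-j}a_1=2a_1$. Thus \eqref{eq:excess} is at most $-0.0009\,\Phi(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:benchmark}]
By \eqref{eq:fstar} and Lemmas~\ref{lem:terms} and~\ref{lem:numbers}, the expectation is at most
\[
(2.4991+264\eps)\,\Phi(1)\le2.4994\cdot\OPT_o .\qedhere
\]
\end{proof}

\section{The Case of Small Total Mass}\label{sec:small}

When $M\le K$, the whole instance fits in a single load, and the method of Lemma~\ref{lem:oracle} applies to it directly.

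\begin{proof}[Proof of Lemma~\ref{lem:small}]
If $p\ge p_0$, then $n\le2K/p_0$ and we try all tours. We treat the other two cases together.

Consider a plan that consists only of slots, with sum $\mu$. Every tour is such a plan. By Fact~\ref{fact:poisson}, its length is
\begin{equation}\label{eq:cyc}
\int_0^M\!\!\int_0^Me^{-k}\,d(x,x+k)\,dk\,dx .
\end{equation}
This lies between $e^{-M}D$ and $D$, where $D=\sum_{u,v}\mu(u)\mu(v)d(u,v)$. If $M\le\frac12$, any tour therefore costs at most $e^{1/2}\cdot\OPT$, and we are done.

Otherwise choose $s\in V$ minimizing $\sum_v\mu(v)d(s,v)$, and define $r$ and $g$ as in Lemma~\ref{lem:oracle}. Then
\[
\mu(r)\le D/M\le2e^K\cdot\OPT .
\]
Let $\eps'=\frac12e^{-K}$. Choose $h$, $\theta$, and $q$ as in Lemma~\ref{lem:oracle} with $\eps'$ in place of $\eps$, and set $w=M/h$. Substituting $d(u,v)=r(u)+r(v)-g(u,v)$ turns \eqref{eq:cyc} into
\[
2(1-e^{-M})\,\mu(r)-\int_0^M\!\!\int_0^Me^{-k}\,g(x,x+k)\,dk\,dx .
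\]
Cut the circle into $h$ pieces of length $w$, with mass vectors $\nu_1,\dots,\nu_h$. For a guess $G$, define
\[
Q_G^\circ=2(1-e^{-M})\,\mu(r)-\sum_{i\ne j}e^{-((j-i)\bmod h)\,w}\sum_v\nu_i(v)\,G_j(v).
\]
Suppose that the pieces fit the guess in the sense of \eqref{eq:fit}. As before, rounding the exponentials and dropping pairs within a piece causes an error of at most $2w(M+1)\mu(r)$. Replacing $g(v,\nu_j)$ by $G_j(v)$ causes an error of at most $2\theta M\mu(r)$. So the length of the plan is within $\frac{\eps'}2\mu(r)$ of $Q_G^\circ$.

For each guess, minimize $Q_G^\circ$ over nonnegative vectors $\nu_1,\dots,\nu_h$ that fit the guess, have mass $w$ each, and sum to $\mu$. This is a linear program. The pieces of $T^*$ fit some guess, by the sampling argument of Lemma~\ref{lem:oracle}. Hence the best solution, read as a cyclic sequence of slots, is a plan of length at most $\OPT+\eps'\mu(r)\le2\cdot\OPT$. Lemma~\ref{lem:plan} turns it into a tour.
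\end{proof}

\end{document}
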